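\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\og}{og}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Near-quadratic multicolor Tur\'an numbers without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_F(n,G)$ be the maximum number of edge-disjoint copies of $F$ on $n$ vertices with no copy of $G$ whose edges lie in distinct copies of $F$. Imolay, Karl, Nagy and V\'ali proved that this is $o(n^2)$ if $G$ is homomorphic to $F$, and $\Theta(n^2)$ otherwise. We prove that $\ex_F(n,G)\ge n^2e^{-O(\sqrt{\log n})}$ whenever $G$ contains a \emph{quasirandom} odd cycle of length at most the odd girth of $F$. This covers all pairs of equal finite odd girth, all sufficiently good spectral expanders $G$, and, for every non-bipartite $F$, bounded-degree graphs $G\to F$ of arbitrarily large girth. We also obtain triangle-free tripartite graphs that are not $K_3$-abundant. Gishboliner, Shapira and Wigderson had proved that such graphs exist assuming Ruzsa's genus conjecture, and had asked for an unconditional proof. The main tools are a Euclidean rigidity lemma and a Behrend-type construction over a totally real number field.
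\end{abstract}

\section{Introduction}

Throughout, $F$ and $G$ are finite simple graphs with at least one edge, and $F$ has no isolated vertices. We write $G\to F$ if there is a homomorphism from $G$ to $F$. The odd girth $\og(F)$ is the length of a shortest odd cycle in $F$, and is $\infty$ if $F$ is bipartite.

An \emph{$F$-packing} is a family of edge-disjoint copies of $F$, called its \emph{members}. A subgraph of their union is \emph{multicolor} if no two of its edges lie in the same member. The \emph{multicolor Tur\'an number} $\ex_F(n,G)$ is the largest size of an $F$-packing on $n$ vertices with no multicolor copy of $G$. For $F=K_r$ it is the linear Tur\'an number of Berge-$G$ in $r$-uniform hypergraphs.

\begin{theorem}[Imolay, Karl, Nagy and V\'ali \cite{IKNV}]\label{thm:IKNV}
If $G\not\to F$, then $\ex_F(n,G)=\Theta(n^2)$. If $G\to F$, then $\ex_F(n,G)=o(n^2)$.
\end{theorem}

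This leaves the exponent undetermined when $G\to F$. We say that $(F,G)$ has a \emph{power saving} if $\ex_F(n,G)=O(n^{2-\eps})$ for some $\eps>0$. We say that it is \emph{near-quadratic} if
\[
n^2e^{-O(\sqrt{\log n})}\le \ex_F(n,G)=o(n^2).
\]
Bipartite graphs $G$ always give a power saving, since $\ex_F(n,G)\le\ex(n,G)$.

\subsection{Previous results}

Ruzsa and Szemer\'edi \cite{RS} showed that $(K_3,K_3)$ is near-quadratic. Kov\'acs and Nagy \cite{KN} proved that $\ex_F(n,G)=n^{2-o(1)}$ whenever $G\to F$ and $G$ contains a triangle. In 2026, Li and Yang \cite{LY} proved the same when $\og(F)=\og(G)=k$ and both graphs are homomorphic to $C_k$. They asked which pairs satisfy $\ex_F(n,G)=n^{2-o(1)}$. In work on hash families, Wei, Zhang and Ge \cite{WZG} constructed linear $r$-partite $r$-graphs with $n^{2-o(1)}$ edges and no Berge cycle whose vertices lie in distinct parts.

These results exclude $G$ by excluding a single cycle that maps injectively to $F$. They give nothing once the girth of $G$ exceeds $v(F)$. In particular, they give nothing for $F=K_3$ and triangle-free $G$.

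The same obstacle appears for asymmetric removal lemmas. A graph $G$ is \emph{$F$-abundant} if every sufficiently large $n$-vertex graph with $\eps n^2$ edge-disjoint copies of $F$ has at least $\mathrm{poly}(\eps)\,n^{v(G)}$ copies of $G$. Gishboliner, Shapira and Wigderson \cite{GSW} proved that $C_\ell$ is $C_k$-abundant for odd $\ell>k\ge3$. Assuming Ruzsa's genus conjecture on linear equations, they showed that some pseudorandom triangle-free tripartite graphs are not $K_3$-abundant, and they asked for an unconditional example. Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM} found many more abundant graphs. They also showed that the route to an unconditional example proposed in \cite{GSW}, through convex equations, cannot work.

\subsection{New results}

We replace a cycle of $G$ by a structure that can exist in graphs of any girth.

\begin{definition}
Let $k\ge3$ and $\eta\ge0$. An \emph{$\eta$-quasirandom $k$-cycle} in $G$ is a sequence of probability measures $\mu_1,\dots,\mu_k$ on $V(G)$, indexed modulo $k$, with the following property. For each $i$ there is a nonnegative measure $\pi_i$, supported on ordered pairs of adjacent vertices, such that
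\[
|\pi_i(X\times Y)-\mu_i(X)\mu_{i+1}(Y)|\le\eta
\qquad\text{for all }X,Y\subseteq V(G).
\]
\end{definition}

An ordinary $k$-cycle is an example, with point masses and $\eta=0$. The supports of the $\mu_i$ may overlap. For instance, three copies of the uniform measure on a good expander form a quasirandom triangle.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every $F$ and every odd $k$ with $3\le k\le\og(F)$ there is $C=C(F,k)$ such that, for all large $n$, some $F$-packing on $n$ vertices has at least $n^2e^{-C\sqrt{\log n}}$ members and has no multicolor subgraph containing a $ck^{-4}$-quasirandom $k$-cycle.

Consequently, if $G$ contains a $ck^{-4}$-quasirandom $k$-cycle, then
\[
\ex_F(n,G)\ge n^2e^{-C\sqrt{\log n}}
\]
for all large $n$. If also $G\to F$, then $(F,G)$ is near-quadratic.
\end{theorem}

The last sentence uses Theorem~\ref{thm:IKNV}. Neither the packing nor $C$ depends on $G$. The first consequence is that large girth and bounded degree do not force a power saving in Theorem~\ref{thm:IKNV}.

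\begin{corollary}[Large girth]\label{cor:girth}
For every odd $k\ge3$ there is $\Delta$ such that the following holds. For every $g$ there is a graph $G\to C_k$, of girth greater than $g$ and maximum degree at most $\Delta$, that contains a $ck^{-4}$-quasirandom $k$-cycle. The pair $(F,G)$ is near-quadratic for every $F$ of odd girth $k$.
\end{corollary}

Thus all graphs $G\to F$ of sufficiently large girth give a power saving if and only if $F$ is bipartite.

The condition $G\to C_k$ cannot be strengthened on the scale of the circular chromatic number $\chi_c$. Recall that $\chi_c(G)$ is the infimum of those $\gamma\ge2$ for which $V(G)$ can be mapped to $\R/\Z$ with adjacent vertices at distance at least $1/\gamma$. It is monotone under homomorphisms, and $\chi_c(C_k)=2+2/(k-1)$ for odd $k$. The next statement is an application of the peeling argument of \cite{GHIM}.

\begin{proposition}\label{prop:saving}
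If $\og(F)=k<\infty$ and $\chi_c(G)<2+2/(k-1)$, then $\ex_F(n,G)=O(n^{2-2^{-v(G)}})$.
\end{proposition}

So for $F$ of odd girth $k$, every $G$ with $\chi_c(G)<2+2/(k-1)$ gives a power saving, while at $\chi_c(G)=2+2/(k-1)$ there are near-quadratic examples of arbitrarily large girth.

For expanders we determine the exponent for all $F$ at once.

\begin{corollary}[Expanders]\label{cor:expander}
Let $G$ be $q$-regular, and suppose that all its adjacency eigenvalues, apart from one copy of $q$, have absolute value at most $cq/81$. Then for every $F$, either $G\not\to F$ and $\ex_F(n,G)=\Theta(n^2)$, or $(F,G)$ is near-quadratic. For fixed $g$ and fixed $q$ larger than an absolute constant, this applies to almost all $q$-regular graphs of girth greater than $g$.
\end{corollary}

Ordinary cycles give the following extension of the results of \cite{KN,LY} quoted above.

\begin{corollary}[Equal odd girth]\label{cor:equal}
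Let $\og(G)=k<\infty$.
\begin{enumerate}
\item[(a)] If $G\to F$ and $\og(F)=k$, then $(F,G)$ is near-quadratic. In particular, $(G,G)$ is near-quadratic.
\item[(b)] Suppose that $k=3$ or $\chi_c(G)<2+2/(k-3)$, as holds for example if $G\to C_k$. Then every $F$ falls into exactly one of three cases:
\begin{itemize}
\item $G\not\to F$, and $\ex_F(n,G)=\Theta(n^2)$;
\item $G\to F$ and $\og(F)=k$, and $(F,G)$ is near-quadratic;
\item $G\to F$ and $\og(F)<k$, and $(F,G)$ has a power saving.
\end{itemize}
\end{enumerate}
\end{corollary}

The exponent $2-o(1)$ in (a) can also be deduced from \cite{WZG}. The principal novelty of this paper is the case in which $G$ has no short cycles. It also answers the question of \cite{GSW}, with arbitrarily large girth and for every non-bipartite $F$.

\begin{corollary}[Asymmetric removal]\label{cor:removal}
For every non-bipartite $F$ and every $g$ there are a graph $G\to F$ of girth greater than $g$ and a constant $c'>0$ such that the following holds. For all small $\eps>0$ and all $n\ge n_0(\eps)$, some $n$-vertex graph has at least $\eps n^2$ edge-disjoint copies of $F$ and at most $\eps^{c'\log(1/\eps)}n^{v(G)}$ copies of $G$. In particular, $G$ is not $F$-abundant.
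\end{corollary}

Section~\ref{sec:example} gives an explicit triangle-free graph $G$ on $150$ vertices for which $(K_3,G)$ is near-quadratic, with a short independent proof. We do not classify all pairs that have a power saving; that problem remains open.

\paragraph{Method.}
As in the constructions of Behrend \cite{Behrend} and Ruzsa and Szemer\'edi \cite{RS}, each copy of $F$ lies on a line whose direction vector lies on a sphere. A copy of $G$ in the union is then a Euclidean framework with prescribed edge lengths. We show that a suitably positioned quasirandom cycle forces much of this framework onto one line. The inequality behind this is a positive semidefinite stress, in the sense of Connelly \cite{Connelly}, averaged over the cycle. The required position depends on the homomorphism $G\to F$, which we do not control. We therefore work over a number field and use different real embeddings for different homomorphisms.

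\section{Quasirandom cycles and their colorings}

Let $\mu_1,\dots,\mu_k$ be an $\eta$-quasirandom cycle in $G$. Write $N(X)$ for the set of vertices with a neighbor in $X$. We use two simple facts.

\begin{enumerate}
\item[(Q1)] If $\mu_i(X)>0$, then $\mu_{j}(N(X))\ge1-\eta/\mu_i(X)$ for $j=i\pm1$. This holds because no edge joins $X$ to $V(G)\setminus N(X)$.
\item[(Q2)] If $\mu_i(W_i)\ge\delta>0$ for all $i$, then the conditional measures $\mu_i(\,\cdot\mid W_i)$ form an $\eta\delta^{-2}$-quasirandom cycle. To see this, restrict $\pi_i$ to $W_i\times W_{i+1}$ and divide by $\mu_i(W_i)\mu_{i+1}(W_{i+1})$.
\end{enumerate}

We refer to vertices of $F$ as colors. The next lemma gives the $k$ measures disjoint sets of colors, with a loss that does not depend on $F$.

\begin{lemma}\label{lem:colors}
Let $k$ be odd with $3\le k\le\og(F)$, and let $\sigma:G\to F$ be a homomorphism. Let $\mu_1,\dots,\mu_k$ be an $\eta$-quasirandom cycle in $G$ with $\eta<1/(16k^2)$. Then there is a map $z:V(F)\to\{1,\dots,k\}$ such that
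\[
\mu_i\{v:z(\sigma(v))=i\}\ge\frac1{4k}\qquad(1\le i\le k).
\]
\end{lemma}

\begin{proof}
Put $\delta=1/(4k)$, so that $\eta<\delta^2$. Let $p_i$ be the probability measure on colors given by $p_i(a)=\mu_i(\sigma^{-1}(a))$. Call $a$ \emph{heavy for $i$} if $p_i(a)\ge\delta$.

We claim that no color is heavy for two indices. By (Q1), $\mu_i(X)\ge\delta$ implies $\mu_{i\pm1}(N(X))>1-\delta\ge\delta$. Suppose that $a$ is heavy for distinct $i$ and $j$. One of the two arcs from $i$ to $j$ in $\Z/k\Z$ has odd length $m<k$. Iterating along this arc, the set of ends of walks of length $m$ starting in $\sigma^{-1}(a)$ has $\mu_j$-measure greater than $1-\delta$. It therefore meets $\sigma^{-1}(a)$. Applying $\sigma$ gives a closed walk of odd length $m<\og(F)$ in $F$, which is impossible.

Give each index that has a heavy color one such color. By the claim, these colors are distinct. Serve the other indices as follows. Add unassigned colors one at a time to an empty set until it has $p_j$-measure at least $\delta$ for some unserved $j$. Give the set to one such $j$, and start again.

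An unserved index $j$ has no heavy color, so every set handed out so far has $p_j$-measure less than $2\delta$. The unassigned colors thus have $p_j$-measure at least $1-2k\delta=1/2$. Hence the procedure continues until all indices are served. Let $z(a)$ be the index that received $a$, and define $z$ arbitrarily on the remaining colors.
\end{proof}

\section{Rigidity}

We use Grothendieck's inequality in its cut-norm form (see \cite{AN}). If a real matrix $(a_{uv})$ satisfies $|\sum_{u\in X,v\in Y}a_{uv}|\le\gamma$ for all sets $X$ of rows and $Y$ of columns, then all Euclidean vectors $p_u,q_v$ satisfy
\begin{equation}\label{eq:groth}
\Bigl|\sum_{u,v}a_{uv}\langle p_u,q_v\rangle\Bigr|\le8\gamma\,\max_u|p_u|\,\max_v|q_v|.
\end{equation}

\begin{lemma}\label{lem:rigid}
There is an absolute constant $0<c_1\le1/100$ with the following property. Let $k\ge3$ and $\eta=c_1k^{-2}$. Let $\mu_1,\dots,\mu_k$ be an $\eta$-quasirandom cycle in $G$, with supports $W_1,\dots,W_k$. Suppose that numbers $\lambda_v\in\R$ and vectors $x_v\in\R^d$, for $v\in V(G)$, satisfy
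\[
|\lambda_v-i|\le\eta\quad(v\in W_i,\ 1\le i\le k),
\qquad
|x_v-x_u|=|\lambda_v-\lambda_u|\quad(uv\in E(G)).
\]
Then there are $s,t\in\R^d$ and sets $A_i\subseteq W_i$ with $\mu_i(A_i)\ge1/2$ such that $x_v=s+\lambda_vt$ for all $v\in A_1\cup\dots\cup A_k$.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute and independent of $c_1$. Choose $s,t\in\R^d$ and sets $A_i\subseteq W_i$ with $\mu_i(A_i)\ge1/2$ so as to minimize
\[
\rho=\max_{v\in A_1\cup\dots\cup A_k}|x_v-s-\lambda_vt|.
\]
The minimum exists. Indeed, there are finitely many choices of the sets, and for each choice we are minimizing the distance from a point to a subspace of a finite-dimensional normed space. We suppose that $\rho>0$ and find a better choice.

Define
\[
y_v=\frac{x_v-s-\lambda_vt}{\rho},\qquad
h_v=\frac{(1+|t|^2)\lambda_v-2\langle x_v,t\rangle}{\rho^2}.
\]
Then $|y_v|\le1$ on each $A_i$. Expanding the square and using $|x_v-x_u|^2=(\lambda_v-\lambda_u)^2$ gives
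\begin{equation}\label{eq:edge}
|y_v-y_u|^2=(\lambda_v-\lambda_u)(h_v-h_u)\qquad(uv\in E(G)).
\end{equation}
Put $w_1=\dots=w_{k-1}=1$ and $w_k=-1/(k-1)$, with indices modulo $k$. Then $w_{i-1}+w_i\ge1/2$ for all $i$. If $u\in W_i$ and $v\in W_{i+1}$, then $\lambda_v-\lambda_u$ is within $2\eta$ of $1/w_i$. Hence
\begin{equation}\label{eq:weights}
\Bigl|\frac1{\lambda_v-\lambda_u}-w_i\Bigr|\le3\eta,
\qquad\text{and in particular}\qquad
\frac1{|\lambda_v-\lambda_u|}\le2.
\end{equation}

\medskip\noindent\emph{Step 1: bounds on most of each $W_i$.}
Let $m_i$ be a median of $h$ under $\mu_i(\,\cdot\mid A_i)$. The sets
\[
A_i^+=\{v\in A_i:h_v\ge m_i\},\qquad A_i^-=\{v\in A_i:h_v\le m_i\}
\]
both have $\mu_i$-measure at least $1/4$. By (Q1) and $\eta<1/16$, there is an edge between $A_i^-$ and $A_{i+1}^+$, and there is an edge between $A_i^+$ and $A_{i+1}^-$. By \eqref{eq:edge} and \eqref{eq:weights}, $h$ changes by at most $8$ along each of them. Therefore
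\begin{equation}\label{eq:medians}
|m_{i+1}-m_i|\le8.
\end{equation}

Let $B_i$ be the set of vertices of $W_i$ that have a neighbor in each of $A_{i-1}^+$, $A_{i-1}^-$, $A_{i+1}^+$ and $A_{i+1}^-$. By (Q1), $\mu_i(B_i)\ge1-16\eta\ge3/4$.

Fix $v\in B_i$, and choose neighbors $u\in A_{i-1}^+$ and $u'\in A_{i+1}^-$. Put $\alpha=1/(\lambda_v-\lambda_u)$ and $\beta=1/(\lambda_{u'}-\lambda_v)$. By \eqref{eq:weights}, we have $|\alpha|,|\beta|\le2$ and $\alpha+\beta\ge1/2-6\eta\ge1/4$. Each of $|y_v-y_u|^2$ and $|y_v-y_{u'}|^2$ differs from $|y_v|^2$ by at most $2|y_v|+1$. So \eqref{eq:medians} and \eqref{eq:edge} give
\begin{align*}
16\ge m_{i+1}-m_{i-1}\ge h_{u'}-h_u
&=\alpha|y_v-y_u|^2+\beta|y_{u'}-y_v|^2\\
&\ge\tfrac14|y_v|^2-4(2|y_v|+1).
\end{align*}
It follows that $|y_v|\le35$. Next apply \eqref{eq:edge} to a neighbor of $v$ in $A_{i-1}^+$ and to a neighbor in $A_{i-1}^-$. This gives $|h_v-m_{i-1}|\le2\cdot36^2$. Together with \eqref{eq:medians}, we have shown that
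\begin{equation}\label{eq:bounded}
|y_v|\le35\quad\text{and}\quad|h_v-m_i|\le2600\qquad(v\in B_i).
\end{equation}

\medskip\noindent\emph{Step 2: averaging around the cycle.}
Let $\nu_i=\mu_i(\,\cdot\mid B_i)$. By (Q2), the $\nu_i$ form a $2\eta$-quasirandom cycle. The corresponding measures $\pi_i'$ are supported on adjacent pairs in $B_i\times B_{i+1}$ and have total mass at most $1+2\eta$. For $(u,v)\in B_i\times B_{i+1}$ define
\[
\Phi_i(u,v)=w_i|y_v-y_u|^2-(h_v-h_u).
\]
If $uv$ is an edge, then $|\Phi_i(u,v)|\le3\eta\cdot70^2$ by \eqref{eq:edge}, \eqref{eq:weights} and \eqref{eq:bounded}. Thus $\int\Phi_i\,d\pi_i'=O(\eta)$. Moreover, $\Phi_i(u,v)=\langle p_u,q_v\rangle$ on all of $B_i\times B_{i+1}$, where
\[
p_u=\bigl(w_i|y_u|^2+h_u-m_i,\ 1,\ y_u\bigr),\qquad
q_v=\bigl(1,\ w_i|y_v|^2-h_v+m_i,\ -2w_iy_v\bigr).
\]
These vectors have norm $O(1)$, by \eqref{eq:medians} and \eqref{eq:bounded}. Applying \eqref{eq:groth} to the matrix $\pi_i'-\nu_i\otimes\nu_{i+1}$, we obtain
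\begin{equation}\label{eq:mean}
\E_{\nu_i\otimes\nu_{i+1}}\Phi_i=O(\eta).
\end{equation}

Write $\bar y_i=\E_{\nu_i}y$, $\bar h_i=\E_{\nu_i}h$ and $S_i=\E_{\nu_i}|y-\bar y_i|^2$. The left side of \eqref{eq:mean} equals
\[
w_i\bigl(S_i+S_{i+1}+|\bar y_{i+1}-\bar y_i|^2\bigr)-(\bar h_{i+1}-\bar h_i).
\]
Let $t'=(\bar y_k-\bar y_1)/(k-1)$. This is the average of $\bar y_{i+1}-\bar y_i$ over $1\le i\le k-1$, so
\[
\sum_{i=1}^kw_i|\bar y_{i+1}-\bar y_i|^2
=\sum_{i=1}^{k-1}|\bar y_{i+1}-\bar y_i|^2-(k-1)|t'|^2
=\sum_{i=1}^{k-1}|\bar y_{i+1}-\bar y_i-t'|^2.
\]
Now sum \eqref{eq:mean} over $i$. The terms $\bar h_i$ cancel, and we get
\begin{equation}\label{eq:stress}
\sum_{i=1}^k(w_{i-1}+w_i)S_i+\sum_{i=1}^{k-1}|\bar y_{i+1}-\bar y_i-t'|^2=O(k\eta).
\end{equation}

\medskip\noindent\emph{Step 3: a better line.}
All terms on the left of \eqref{eq:stress} are nonnegative, and $w_{i-1}+w_i\ge1/2$. Thus $S_i=O(k\eta)$. Put $s'=\bar y_1-t'$. By \eqref{eq:stress} and the Cauchy--Schwarz inequality,
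\[
|\bar y_i-s'-it'|\le\sum_{j=1}^{i-1}|\bar y_{j+1}-\bar y_j-t'|=O(k\sqrt\eta)\qquad(1\le i\le k).
\]
Let $A_i'=\{v\in B_i:|y_v-\bar y_i|^2\le4S_i\}$. Markov's inequality gives $\nu_i(A_i')\ge3/4$, and so $\mu_i(A_i')\ge9/16$. Since $|t'|\le35$, every $v\in A_i'$ satisfies
\[
|y_v-s'-\lambda_vt'|\le2\sqrt{S_i}+|\bar y_i-s'-it'|+35\eta=O(k\sqrt\eta)=O(\sqrt{c_1}).
\]
If $c_1$ is a sufficiently small absolute constant, this is at most $1/2$. Then
\[
|x_v-(s+\rho s')-\lambda_v(t+\rho t')|\le\rho/2\qquad(v\in A_1'\cup\dots\cup A_k'),
\]
which contradicts the minimality of $\rho$.
\end{proof}

\section{The construction}

A number field $K$ of degree $D$ is \emph{totally real} if all its $D$ embeddings $\tau_1,\dots,\tau_D$ into $\mathbb C$ are real. Such fields exist with arbitrarily large degree; an example is $\Q(\cos(2\pi/p))$ for a large prime $p$. If $e_1,\dots,e_D$ is a $\Q$-basis of $K$, then the matrix $(\tau_i(e_j))$ is invertible. Hence the image of $K$ under $(\tau_1,\dots,\tau_D)$ is dense in $\R^D$. For $t\in K^d$ write $Q(t)=t_1^2+\dots+t_d^2$.

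\begin{lemma}\label{lem:packing}
Fix a totally real field $K$ and distinct elements $\ell_a\in K$, for $a\in V(F)$. For $s,t\in K^d$, let $F_{s,t}$ be the copy of $F$ in which $a$ is represented by the vertex
\[
(a,\ s+\ell_at)\in V(F)\times K^d.
\]
There is a constant $C$ such that, for all large $n$, there are an integer $d$, an element $R\in K$ that is positive in every embedding, and an $F$-packing on $n$ vertices of $V(F)\times K^d$ consisting of at least $n^2e^{-C\sqrt{\log n}}$ copies $F_{s,t}$ with $Q(t)=R$.
\end{lemma}

\begin{proof}
Any two vertices of $F_{s,t}$ determine $s$ and $t$, so these copies are distinct and edge-disjoint. Fix a $\Q$-basis $e_1,\dots,e_D$ of $K$. For a positive integer $M$ let
\[
B=\Bigl\{\sum_{j=1}^D m_je_j:\ m_j\in\{1,\dots,M\}\Bigr\}.
\]
The coordinates of the elements $\ell_ae_j$ and $e_ie_j$ in this basis are finitely many fixed rationals. Clearing denominators gives a constant $L\ge1$, independent of $M$ and $d$, such that
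\[
|B+\ell_aB|\le(LM)^D\quad\text{for all }a,\qquad |Q(B^d)|\le(LdM^2)^D.
\]
Let $R$ be a most frequent value of $Q$ on $B^d$. It is a sum of squares of nonzero elements, so it is positive in every embedding. Take all $F_{s,t}$ with $s,t\in B^d$ and $Q(t)=R$. There are at least $M^{2Dd}/(LdM^2)^D$ of them, and they use at most $v(F)(LM)^{Dd}$ vertices.

Choose
\[
d=\lceil\sqrt{\log n}\,\rceil,\qquad M=\bigl\lfloor L^{-1}(n/v(F))^{1/(Dd)}\bigr\rfloor.
\]
Then at most $n$ vertices are used, and we add further elements of $V(F)\times K^d$ as isolated vertices. For large $n$ we have $M^{Dd}\ge(2L)^{-Dd}n/v(F)$ and $M^D\le e^{\sqrt{\log n}}$. So the packing has at least $n^2e^{-O(\sqrt{\log n})}$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=c_1/16$ and $\eta=c_1k^{-2}$. Take a totally real field $K$ of degree at least $k^{v(F)}$. Assign pairwise distinct embeddings $\tau_z:K\to\R$ to the maps $z:V(F)\to\{1,\dots,k\}$. By density, for each $a\in V(F)$ we can choose $\ell_a\in K$ such that
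\begin{equation}\label{eq:approx}
|\tau_z(\ell_a)-z(a)|\le\eta\qquad\text{for every }z.
\end{equation}
The $\ell_a$ are distinct, because any two colors are separated by some $z$. Take the packing given by Lemma~\ref{lem:packing}. The constant $C$ depends only on $F$ and $k$.

Let $G$ be a subgraph of its union that contains a $ck^{-4}$-quasirandom $k$-cycle. We show that two edges of $G$ lie in the same member.

Write each vertex of $G$ as $v=(\sigma(v),\xi_v)$. Then $\sigma:G\to F$ is a homomorphism. Let $z$ be the map given by Lemma~\ref{lem:colors}, and condition the $i$th measure on the set $\{v:z(\sigma(v))=i\}$. By (Q2), the resulting measures $\mu_1,\dots,\mu_k$ form a quasirandom cycle with parameter $16k^2\cdot ck^{-4}=\eta$. Their supports $W_1,\dots,W_k$ are pairwise disjoint.

Let $\tau=\tau_z$, acting coordinatewise on vectors, and put
\[
\lambda_v=\tau(\ell_{\sigma(v)}),\qquad x_v=\frac{\tau(\xi_v)}{\sqrt{\tau(R)}}.
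\]
By \eqref{eq:approx}, $|\lambda_v-i|\le\eta$ for $v\in W_i$. If an edge $uv$ of $G$ lies in $F_{s,t}$, then $\xi_v-\xi_u=(\ell_{\sigma(v)}-\ell_{\sigma(u)})t$, and hence
\begin{equation}\label{eq:slope}
x_v-x_u=(\lambda_v-\lambda_u)\frac{\tau(t)}{\sqrt{\tau(R)}}.
\end{equation}
Since $|\tau(t)|^2=\tau(Q(t))=\tau(R)$, this gives $|x_v-x_u|=|\lambda_v-\lambda_u|$.

Lemma~\ref{lem:rigid} now yields $s^*,t^*\in\R^d$ and sets $A_i\subseteq W_i$ with $\mu_i(A_i)\ge1/2$ on which $x_v=s^*+\lambda_vt^*$. By (Q1), $\mu_2(N(A_1)\cap N(A_3))\ge1-4\eta>1/2$. So some $v\in A_2$ has neighbors $u\in A_1$ and $u'\in A_3$. Here $u\ne u'$, since $W_1$ and $W_3$ are disjoint.

Let $uv$ lie in $F_{s,t}$ and let $u'v$ lie in $F_{s',t'}$. Since $\lambda_v$ differs from $\lambda_u$ and from $\lambda_{u'}$, equation \eqref{eq:slope} shows that
\[
\tau(t)=\sqrt{\tau(R)}\,t^*=\tau(t').
\]
As $\tau$ is injective, $t=t'$. Then also $s=\xi_v-\ell_{\sigma(v)}t=s'$. The two edges lie in the same member, so $G$ is not multicolor.
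\end{proof}

\section{Power saving below the threshold}

We first record a standard count, which is also used in \cite{IKNV}.

\begin{lemma}\label{lem:degenerate}
If an $F$-packing on $n$ vertices has no multicolor copy of $G$, then there are $O_{F,G}(n^{v(G)-1})$ homomorphisms from $G$ to its union.
\end{lemma}

\begin{proof}
There are $O(n^{v(G)-1})$ non-injective maps. An injective homomorphism must send two edges, and hence at least three vertices, into one of the at most $n^2$ members. There are $O(n^2\cdot n^{v(G)-3})$ such maps.
\end{proof}

The next lemma is a quantitative form of the peeling argument of \cite{GHIM}. Fix an isomorphism from $F$ to each member of a packing, and call the image of $a\in V(F)$ the \emph{$a$-vertex} of that member.

\begin{lemma}\label{lem:peel}
Let $H$ be a graph with vertices $v_1,\dots,v_N$. Let $\sigma:H\to F$ be a homomorphism such that, for each $j$, all neighbors of $v_j$ among $v_1,\dots,v_{j-1}$ have the same color. Suppose that an $F$-packing on $n$ vertices has at least $8\eps n^2$ members, where $\eps>0$. Then there are at least $\eps^{2^N-1}n^N$ homomorphisms from $H$ to its union that send each $v$ to the $\sigma(v)$-vertex of some member.
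\end{lemma}

\begin{proof}
We use induction on $N$. The case $N=0$ is trivial. Let $b=\sigma(v_N)$, and let $a$ be the common color of the neighbors of $v_N$. If $v_N$ has no neighbors, let $a$ be any neighbor of $b$ in $F$.

Call a member \emph{good} if its $a$-vertex is the $a$-vertex of at least $4\eps n$ members. At least $4\eps n^2$ members are good. For a vertex $y$, let $X_y$ be the set of $a$-vertices of the good members whose $b$-vertex is $y$. By edge-disjointness, $\sum_y|X_y|\ge4\eps n^2$. So at least $2\eps n$ vertices $y$ have $|X_y|\ge2\eps n$.

For each such $y$, at least $8\eps^2n^2$ members have their $a$-vertex in $X_y$. Apply the induction hypothesis to these members and to $H-v_N$. This gives at least $\eps^{2^N-2}n^{N-1}$ homomorphisms. Each sends the neighbors of $v_N$ into $X_y$, so it extends by $v_N\mapsto y$. Summing over $y$ completes the induction.
\end{proof}

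\begin{proof}[Proof of Proposition~\ref{prop:saving}]
We convert a circular coloring into an ordering, in the spirit of Guichard \cite{Guichard}. Write $k=2m+1$. Since $\chi_c(G)<k/m$, there is a map $f:V(G)\to\R/k\Z$ under which adjacent vertices are at distance greater than $m$. Thus $f(v)-f(u)$ lies in the open interval $(m,m+1)$ modulo $k$ for every edge $uv$.

Write $f(v)=j_v+\theta_v$ with $j_v\in\Z/k\Z$ and $0\le\theta_v<1$. For an edge $uv$ we have $\theta_u\ne\theta_v$, and $\theta_u<\theta_v$ implies $j_v=j_u+m$. Since $\gcd(m,k)=1$, we can label a $k$-cycle of $F$ as $(a_j)_{j\in\Z/k\Z}$ so that $a_j$ is adjacent to $a_{j+m}$. Then $\sigma(v)=a_{j_v}$ is a homomorphism. Order $V(G)$ by increasing $\theta_v$, breaking ties arbitrarily. All earlier neighbors of $v$ have color $a_{j_v-m}$.

Consider a packing with $8\eps n^2$ members and no multicolor $G$. Lemmas~\ref{lem:degenerate} and~\ref{lem:peel} give $\eps^{2^{v(G)}-1}=O(1/n)$, which implies the stated bound.
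\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Put $\eta=ck^{-4}$, $q=\lceil24/\eta^2\rceil$ and $\Delta=\lceil32kq/\eta\rceil$. Take disjoint sets $V_1,\dots,V_k$ of a large size $N$. Join each pair of vertices in cyclically consecutive sets independently with probability $q/N$.

For $X\subseteq V_i$ and $Y\subseteq V_{i+1}$, the variable $e(X,Y)$ is binomial with mean at most $qN$. By Chernoff's inequality, the estimate
\begin{equation}\label{eq:random}
\Bigl|e(X,Y)-\frac{q|X||Y|}{N}\Bigr|\le\frac{\eta qN}2
\end{equation}
fails with probability at most $2e^{-\eta^2qN/12}\le2e^{-2N}$. There are $k4^N$ choices of $(i,X,Y)$, so with probability $1-o(1)$ it holds for all of them.

Call an edge \emph{bad} if it lies on a cycle of length at most $g$ or has an end of degree greater than $\Delta$. The expected number of such cycles is at most $\sum_{j\le g}(kq)^j$, which does not depend on $N$. Conditioned on a given edge being present, each of its ends meets at most $2q$ other edges in expectation. By Markov's inequality, the expected number of edges with an end of degree greater than $\Delta$ is at most $kqN\cdot4q/\Delta\le\eta qN/8$. So for large $N$ the expected number of bad edges is at most $\eta qN/4$. With probability at least $1/2$ there are at most $\eta qN/2$ of them.

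Choose an outcome with both properties, and delete the bad edges to obtain $G$. Then $G\to C_k$, and $G$ has the required girth and maximum degree. Let $\mu_i$ be uniform on $V_i$, and let $\pi_i$ give mass $1/(qN)$ to each pair in $V_i\times V_{i+1}$ that is adjacent in $G$. By \eqref{eq:random} and the bound on the number of deleted edges, these measures give an $\eta$-quasirandom $k$-cycle. If $\og(F)=k$, then $G\to C_k\to F$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expander}]
Let $N=v(G)$ and $\eta=c/81$. By the expander mixing lemma, the number of adjacent pairs in $X\times Y$ differs from $q|X||Y|/N$ by at most $\eta qN$. Take each $\mu_i$ uniform on $V(G)$ and each $\pi_i$ uniform on the $qN$ ordered adjacent pairs. This is an $\eta$-quasirandom $3$-cycle. Every $F$ has $\og(F)\ge3$, so Theorems~\ref{thm:IKNV} and~\ref{thm:main} give the first assertion.

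For fixed $q\ge3$, Friedman \cite{Friedman} proved that with probability tending to $1$, all nontrivial eigenvalues of a random $q$-regular graph have absolute value at most $2\sqrt{q-1}+1$. This is at most $cq/81$ for large $q$. The probability that the girth exceeds $g$ tends to a positive limit \cite{Bollobas}. So the eigenvalue bound still holds with probability tending to $1$ after conditioning on that event.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
An ordinary $k$-cycle is $0$-quasirandom, so (a) follows from Theorem~\ref{thm:main}. The cases in (b) are exhaustive because $G\to F$ implies $\og(F)\le k$. The first case is Theorem~\ref{thm:IKNV}, and the second is (a). In the third case we have $3\le\og(F)\le k-2$. Hence $\chi_c(G)<2+2/(k-3)\le2+2/(\og(F)-1)$, and Proposition~\ref{prop:saving} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:removal}]
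Let $k=\og(F)$. Take $G$ from Corollary~\ref{cor:girth} and $C$ from Theorem~\ref{thm:main}. For small $\eps$ put
\[
m=\bigl\lfloor\exp\bigl(C^{-2}\log^2(1/(16\eps))\bigr)\bigr\rfloor.
\]
Theorem~\ref{thm:main} gives an $F$-packing on $m$ vertices with at least $16\eps m^2$ members and no multicolor $G$. Blow up its union to a graph on $n$ vertices, with parts of size $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$. By Lemma~\ref{lem:degenerate}, the number of copies of $G$ in the blow-up is at most
\[
O(m^{v(G)-1})(2n/m)^{v(G)}=O(n^{v(G)}/m).
\]
This is at most $\eps^{c'\log(1/\eps)}n^{v(G)}$ for a suitable $c'>0$ and all small $\eps$.

For large $n$, choose a prime $p\ge v(F)$ with $n/(4m)\le p\le n/m$. The blow-up of each member contains $p^2$ edge-disjoint copies of $F$. To see this, label $p$ vertices of each part by $\mathbb F_p$, identify $V(F)$ with a subset of $\mathbb F_p$, and for each $(s,t)\in\mathbb F_p^2$ take the vertex labeled $s+at$ in part $a$. In total we obtain at least $16\eps m^2p^2\ge\eps n^2$ edge-disjoint copies of $F$.
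\end{proof}

\section{A small explicit example}\label{sec:example}

The constant $c$ is very small, so the graphs in Corollary~\ref{cor:girth} are large. For $F=K_3$, an exact eigenvalue computation gives a small triangle-free example. Eigenvalue arguments of this kind are known in the study of unique vector colorings of graph products; see Pak and Vilenchik \cite{PV}.

Let $H$ be the Hoffman--Singleton graph. It is connected and $7$-regular, has $50$ vertices and girth $5$, and its distinct eigenvalues are $7$, $2$ and $-3$. Let $G=K_3\times H$, in which $(i,u)$ and $(j,v)$ are adjacent when $i\ne j$ and $uv\in E(H)$. Then $G$ is tripartite, triangle-free and $14$-regular, and has $150$ vertices.

\begin{proposition}
The pair $(K_3,G)$ is near-quadratic.
\end{proposition}

\begin{proof}
The upper bound is Theorem~\ref{thm:IKNV}. Consider the triples $(x,y,z)$ with $x,y\in\{1,\dots,M\}^d$ and $z=-x-y$. The value of $(|x|^2,|y|^2,|z|^2)$ is constant on some set $P$ of at least $M^{2d}/(4dM^2)^3$ of these triples. For each sequence of three triples $(x_j,y_j,z_j)\in P$, where $j=1,2,3$, form
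\[
X=(x_1,y_2,z_3),\qquad Y=(y_1,z_2,x_3),\qquad Z=(z_1,x_2,y_3).
\]
Then $X+Y+Z=0$, and all vectors formed in this way have the same nonzero length. Regard $X$, $Y$ and $Z$ as vertices in three disjoint copies of $\{-2M,\dots,2M\}^{3d}$, and join them by a triangle. This gives $|P|^3$ edge-disjoint triangles on at most $3(5M)^{3d}$ vertices. With $d=\lceil\sqrt{\log n}\,\rceil$ and $M=\lfloor(n/3)^{1/(3d)}/5\rfloor$, we get $n^2e^{-O(\sqrt{\log n})}$ triangles on at most $n$ vertices.

Scale the vectors to unit length. Adjacent vertices then have inner product $-1/2$. So a homomorphism from $G$ to this graph gives unit vectors $p_v$ with $\langle p_u,p_v\rangle=-1/2$ for every edge $uv$. Let $A$ be the adjacency matrix of $G$. Then
\[
\sum_{u,v}(A+7I)_{uv}\langle p_u,p_v\rangle=150\,(7-14/2)=0.
\]
The eigenvalues of $A$ are the products of an element of $\{2,-1\}$ with an element of $\{7,2,-3\}$. The least is $-7=(-1)\cdot7$, and its eigenvectors are constant on each set $\{i\}\times V(H)$. Hence $A+7I$ is positive semidefinite, and every coordinate function of $v\mapsto p_v$ lies in its kernel. It follows that $p_v$ takes at most three values. The image of the homomorphism therefore has at most nine vertices, so the graph contains no copy of $G$.
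\end{proof}

\end{document}
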